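\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Wmin{W_{\rm min}}
\def\Wmax{W_{\rm max}}
\def\Gmin{\Gamma_{\rm min}}
\def\Gmax{\Gamma_{\rm max}}
\def\Xmin{X_{\rm min}}
\def\Xmax{X_{\rm max}}
\def\modd{{m\,\rm odd}}
\def\meven{{m\,\rm even}}
\def\sset{\subseteq}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Poly-freeness in parabolic normalizers]{Poly-freeness in Normalizers of Parabolic Subgroups of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the non-reflection part of the normalizer of a finite
parabolic subgroup of a Coxeter group is an iterated extension of free
groups, once one restricts to the elements acting trivially on the
subdiagram.  The number of free groups needed is at most Allcock's
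bound for the cohomological dimension.  This strengthens his theorem,
and extends Brink's freeness theorem for reflection centralizers to
every finite parabolic subgroup.  The number is best possible for each
type of subdiagram.
\end{abstract}

\maketitle

Let $W_J$ be a finite standard parabolic subgroup of a Coxeter group
$W_\Pi$.  By work of Borcherds \cite{Bo} and Brink--Howlett \cite{BH},
its normalizer is assembled from $W_J$, a second Coxeter group
$W_\Omega$, and a ``non-reflection part'' $\Gamma_\Omega$.  Brink
\cite{Br} proved that $\Gamma_\Omega$ is free when $J=A_1$.  For
general $J$ one considers the subgroup $\Gamma_\Omega^\vee$ acting
trivially on $J$.  Borcherds bounded its cohomological dimension by
$|J|$, and Allcock \cite{Al} lowered the bound to a number $d(J)$ that
counts the components of $J$ with weights $0$, $1$ and~$2$.  Our
theorems~\ref{thm-min} and~\ref{thm-Omega} say that
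$\Gamma_\Omega^\vee$ is {\it poly-free of length at most\/} $d(J)$.
This implies the dimension bound, and has consequences that no
dimension bound has, such as left-orderability.
Theorem~\ref{thm-max} does the same for Allcock's smaller bound, valid
when $W_\Omega$ is maximal, and applies to a larger subgroup than his.
Theorem~\ref{thm-sharp} shows that neither number can be reduced for
any~$J$, even as a bound on cohomological dimension.

We know of no earlier result of this kind in dimension greater than
one.  Nuida \cite{Nu} presented the group $\Gmin^\vee$ of
theorem~\ref{thm-min} as the fundamental group of an explicit
$2$-complex.  Finitely generated Coxeter groups virtually embed in
right-angled Artin groups \cite{HW}, which are poly-free \cite{HS}, but
this gives information only about some finite-index subgroup, with a
length that depends on~$\Pi$.

\bigskip
Our notation is close to that of \cite{Al} and \cite{Bo}; for
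background see \cite{Hu}.  The diagram $\Pi$ may be finite or countably
infinite.  Its nodes are the simple roots, a basis of the space
$V_\Pi$.  For a spherical subdiagram $I$ (one with $W_I$ finite) we
write $w_I$ for the longest element of $W_I$, and $\sigma_I$ for the
automorphism $-w_I$ of $I$.  Let $F_I\sset V_\Pi^*$ consist of the
linear functions that vanish on $I$ and are positive on $\Pi-I$.  The
sets $wF_I$, with $w\in W_\Pi$ and $I$ spherical, are called {\it
faces}.  They partition a convex cone.  The stabilizer of $wF_I$ is
$wW_Iw^{-1}$, which fixes it pointwise.

Fix a spherical $J\sset\Pi$ and let $J^\perp$ be the part of this cone
vanishing on $J$.  Let $N_J$ and $Z_J$ be the setwise and pointwise
stabilizers in $W_\Pi$ of the set of roots $J$.  The normalizer of
$W_J$ is $W_J\rtimes N_J$.  Each face of codimension $0$ in $J^\perp$
is $wF_{J'}$ for a unique pair $(w,J')$ with $wJ'=J$, and we call $J'$
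its {\it type}.  The group $N_J$ permutes these faces freely and
preserves their types.  If $L\supseteq J'$ is spherical with one more
node, then $wF_L$ has codimension~$1$, and it lies between
\begin{equation}
\label{eq-edge}
wF_{J'}\qquad\hbox{and}\qquad w\,w_{J'}w_L\,F_{\sigma_L(J')};
\end{equation}
see \cite[lemma~3.4]{Bo}.  A {\it $J$-reflection\/} is an element of
$N_J$ that acts on the span of $J^\perp$ as a reflection.  Its mirror
avoids the faces of codimension $0$, so contains one of
codimension~$1$.  Therefore the $J$-reflections are the nontrivial
elements of $N_J$ that stabilize a face of codimension $1$ in
$J^\perp$.  Equivalently, they are the nontrivial elements of $N_J$
that lie in a finite parabolic subgroup of rank $|J|+1$
containing~$W_J$.

Let $\Wmin$ be generated by the reflections in the roots orthogonal to
$J$, and $\Wmax$ by all the $J$-reflections.  Both are normal in $N_J$.
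The following is standard \cite[\S2]{Bo}.  For $*={\rm min}$ or ${\rm
max}$, the mirrors of these generators cut $J^\perp$ into open
chambers, permuted simply transitively by $W_*$.  Let $C_*^\circ$ be
the one containing $F_J$.  The reflections across its walls make $W_*$
a Coxeter group, whose reflections are exactly the generators just
named.  The non-reflection part $\Gamma_*$ is the stabilizer of
$C_*^\circ$ in $N_J$, and $N_J=W_*\rtimes\Gamma_*$.  We set
$\Gamma_*^\vee=\Gamma_*\cap Z_J$, so that
$$
\Gmin^\vee\cong Z_J/\Wmin\qquad\hbox{and}\qquad\Gmax\cong N_J/\Wmax.
$$
When necessary we write $\Wmin(J)$ or $\Wmin(J,\Pi)$, and so on.  The
dual complex $X_*$ has a $k$-cell for each face of codimension $k$ in
$J^\perp$ that lies in $C_*^\circ$.

Writing $\#T$ for the number of components of $J$ of type $T$, put
\begin{align*}
d(J)&=\#A_1+\#D_{m>4}+\#E_6+\#I_2(5)+2(\#A_{m>1}+\#D_4),\\
e(J)&=\#D_5+\#A_\modd+2\,\#A_\meven.
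\end{align*}
We will use these results of Allcock \cite[theorems~1 and~4 and their
proofs]{Al}:
\begin{itemize}
\item[(A1)] $\Xmin$ is contractible of dimension at most $d(J)$, and
  $\Gmin^\vee$ permutes its cells freely.  In particular $\Gmin^\vee$
  is torsion-free.
\item[(A2)] $\Xmax$ is contractible of dimension at most $e(J)$.
\end{itemize}
Our induction leads to infinite diagrams even when $\Pi$ is finite.
This causes no difficulty in (A1) and (A2), because $X_*$ is the
increasing union of the dual complexes for the finite subdiagrams
$\Pi'\supseteq J$.  (A face $wF_I$ with $w\in W_{\Pi'}$ and
$I\sset\Pi'$ lies on the positive side of every positive root outside
$V_{\Pi'}$.)

A group $G$ is {\it poly-free of length at most $n$\/} if there is a
chain $1=G_0\trianglelefteq G_1\trianglelefteq\cdots\trianglelefteq
G_n=G$ in which every $G_i/G_{i-1}$ is free, of any rank.  We write
$\lambda(G)$ for the least such $n$.  Passing to a subgroup cannot
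increase $\lambda$, and $\lambda(G)\leq\lambda(H)+\lambda(G/H)$ for
$H\trianglelefteq G$.

\begin{theorem}
\label{thm-min}
$\Gmin^\vee$ is poly-free of length at most $d(J)$.
\end{theorem}

This contains \cite[theorem~1]{Al}, because a group with
$\lambda\leq n$ acts freely on a contractible $n$-complex.  Indeed, if
$G/H$ is free then one gets a $K(G,1)$ by gluing together mapping tori
of self-maps of a $K(H,1)$, which raises the dimension by at most one.
There is no converse, even for subgroups of Coxeter groups.  The
Hantzsche--Wendt group lies in $W(\tilde A_1)^3$ and acts freely on
$\mathbb{R}^3$, but it has finite abelianization, so is not poly-free.

The proof forgets one component of $J$ at a time, much as the
Fadell--Neuwirth sequence \cite{FN} forgets one strand of a pure braid.

\begin{proof}
We induct on the number of components of $J$, for all $\Pi$ at once.
If $J$ is empty then $G:=\Gmin^\vee$ is trivial.  Otherwise let $J_1$
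be a component and $J_2=J-J_1$.  Let $U=\Wmin(J_1)$ and let $\Sigma$ be
its Coxeter diagram, which is countable because $W_\Pi$ is.

Since $G\sset Z_{J_1}$, the subgroup $G\cap U$ is normal in $G$, and
$G/(G\cap U)$ embeds in $Z_{J_1}/U\cong\Gmin^\vee(J_1)$.  By
lemma~\ref{lem-connected} below, this quotient has length at most
$d(J_1)$.  By lemma~\ref{lem-split}, $J_2$ is a subdiagram of $\Sigma$,
and $G\cap U$ fixes it pointwise and meets
$\Wmin(J_2,\Sigma)\sset\Wmin(J,\Pi)$ trivially.  So $G\cap U$ embeds in
$\Gmin^\vee(J_2,\Sigma)$, which has length at most $d(J_2)$ by
induction.  Hence $\lambda(G)\leq d(J_1)+d(J_2)=d(J)$.
\end{proof}

\begin{lemma}
\label{lem-split}
Let $J_1$ be a component of $J$ and $J_2=J-J_1$.  Let $U$ be either
$\Wmin(J_1)$ or $\Wmax(J_1)$, with Coxeter diagram $\Sigma$.  Then
$J_2$ is a subdiagram of $\Sigma$, and:
\begin{itemize}
\item[(a)] the group $N_{J_2}$ computed in $(U,\Sigma)$ is $U\cap N_J$,
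  and it permutes $J_2$ in the same way in $V_\Sigma$ as in $V_\Pi$;
\item[(b)] $\Wmax(J_2,\Sigma)\sset\Wmax(J,\Pi)$;
\item[(c)] if $U=\Wmin(J_1)$ then $\Wmin(J_2,\Sigma)\sset\Wmin(J,\Pi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C^\circ\sset J_1^\perp$ be the chamber of $U$ containing
$F_{J_1}$.  For $\beta\in J_2$ the reflection $s_\beta$ lies in $U$,
and its mirror contains the facet $F_{J_1\cup\{\beta\}}$ of $F_{J_1}$.
So it is one of the simple reflections of $U$.  This makes $J_2$ a
subdiagram of $\Sigma$.

(a) Let $u\in U$ and $\beta,\beta'\in J_2$.  Then $u$ sends $\beta$ to
$\beta'$ in $V_\Sigma$ if and only if $us_\beta u^{-1}=s_{\beta'}$ and
the chambers $C^\circ$, $u^{-1}C^\circ$ lie on the same side of the
mirror of $s_\beta$.  The first condition says $u\beta=\pm\beta'$ in
$V_\Pi$.  Since $\beta$ and $\beta'$ are positive on $C^\circ$, the
second says that the sign is~$+$.  As $U$ preserves $J_1$, this proves
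(a).

(b) Let $r$ be a $J_2$-reflection of $(U,\Sigma)$.  It lies in $N_J$ by
(a).  It also lies in a finite group $P\supseteq W_{J_2}$ generated by
$|J_2|+1$ reflections of $(U,\Sigma)$.  Let $E_1$ and $E$ be the
annihilators of $J_1$ and $J$ in $V_\Pi^*$, that is, the spans of
$J_1^\perp$ and $J^\perp$.  Each of these generators fixes a hyperplane
of $E_1$, so the fixed space of $P$ in $E_1$ has codimension at most
$|J_2|+1$.  This fixed space lies in $E$, which has codimension $|J_2|$
in $E_1$.  So $r$ fixes a hyperplane of $E$.  It has finite order, and
it acts nontrivially on $E$ because it moves $F_J$.  Therefore it is a
$J$-reflection.

(c) Here the reflections of $(U,\Sigma)$ are reflections of $W_\Pi$
fixing $J_1$ pointwise.  By (a), those that generate
$\Wmin(J_2,\Sigma)$ also fix $J_2$ pointwise in~$V_\Pi$.
\end{proof}

\begin{lemma}
\label{lem-tree}
If $e(J)=0$ then $\Gmax=1$.  If $e(J)=1$ then $\Gmax$ is free.
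\end{lemma}

\begin{proof}
By (A2), $\Xmax$ is a point in the first case and a tree in the second.
The action of $\Gmax$ on its vertices is free.  A nontrivial element
stabilizing an edge would be a $J$-reflection whose mirror meets
$C_{\rm max}^\circ$, and there is none.  So the action is free.
\end{proof}

\begin{lemma}
\label{lem-connected}
If $J$ is connected then $\lambda(\Gmin^\vee)\leq d(J)$.
\end{lemma}

\begin{proof}
When $d(J)\leq1$ this follows from (A1), since $\Gmin^\vee$ acts freely
on a point or a tree.  So suppose $J=D_4$ or $A_{m>1}$.  We must show
$\lambda(\Gmin^\vee)\leq2$.

For $D_4$ and $A_\modd$ we use the group $R=\Wmax/\Wmin$.  It is a
Coxeter group.  To see this, note that $\Wmin$ is generated by a
conjugation-invariant set of reflections of $\Wmax$, so it is the
normal closure of the simple reflections of $\Wmax$ that it contains.
No bond of odd label joins one of these to a simple reflection outside
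$\Wmin$, since the two would be conjugate.  So killing them leaves the
Coxeter presentation on the remaining generators.  Now let $R^\vee$ be
the kernel of $R\to\Aut J$.  It is $(Z_J\cap\Wmax)/\Wmin$, so we have
an exact sequence
$$
1\longrightarrow R^\vee\longrightarrow\Gmin^\vee\longrightarrow\Gmax.
$$
In particular $R^\vee$ is torsion-free, and finite subgroups of $R$
embed in $\Aut J$.

If $J=A_\modd$ then $|\Aut J|=2$, so any two Coxeter generators of $R$
generate an infinite group.  Thus $R$ is a free product of groups of
order~$2$, and $R^\vee$ is free by Kurosh's theorem.  Since $\Gmax$ is
free by lemma~\ref{lem-tree}, we are done.  If $J=D_4$ then $\Gmax=1$
by the same lemma, so $\Gmin^\vee=R^\vee$.  Since $\Aut J=S_3$,
lemma~\ref{lem-S3} below finishes this case.

Finally suppose $J=A_m$ with $m$ even.  We will check that
lemma~\ref{lem-hex} applies to the action of $\Gmin^\vee$ on $\Xmin$.
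A $2$-cell at the vertex $wF_{J'}$ is dual to a face $wF_I$, where
$I\supseteq J'$ is spherical of rank $m+2$.  Since this face lies in no
mirror of $\Wmin$, no root of $W_I$ is orthogonal to $J'$.  We claim
that $I=D_{m+2}$.

Certainly $I$ is connected.  The two $A_m$ subdiagrams of an $A_{m+1}$
are conjugate, so in looking for an orthogonal root we may slide $J'$
along simple bonds.  If $I=A_{m+2}$, $B_{m+2}$, $F_4$ or $H_4$, we may
suppose that $J'$ contains one end of $I$, and then the other end is
orthogonal to $J'$.  If $I=E_6$ or $E_8$, regard it as a chain of $m+1$
nodes with one extra node attached.  If $J'$ contains the extra node
then it contains one end of the chain, and the other end is orthogonal
to it.  If not, then after sliding we may suppose that $J'$ omits the
only node not orthogonal to the highest root.  (That is the extra node
in $E_6$, and the end of the long arm in $E_8$.)  Since $m+2$ is even
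and at least $4$, only $D_{m+2}$ remains.

Let $Q$ consist of the $m-1$ nodes of $I=D_{m+2}$ that are not leaves.
As $m\neq3$, the $A_m$ subdiagrams of $I$ are the three sets
$Q\cup\{a\}$ with $a$ a leaf.  For distinct leaves $a,b$, the diagram
$L=Q\cup\{a,b\}$ is $A_{m+1}$ or $D_{m+1}$.  Because $m+1$ is odd,
$\sigma_L$ exchanges $a$ and $b$.  In particular the three $A_m$'s are
conjugate in $W_I$.  In the usual coordinates one of them is orthogonal
to the plane $\{(s,\dots,s,t)\}$, which the mirrors of $W_I$ cut in the
three lines $s=0$ and $s=\pm t$.  So the $2$-cell is a hexagon.  By
\eqref{eq-edge}, the two neighbors in it of a vertex of type
$Q\cup\{a\}$ have the two other types.  Therefore the three types occur
cyclically, twice each.  Their union is $I$, so the hexagon is
determined by these types and any one of its vertices.

It remains to orient the sides.  Consider a side joining $v=wF_{J'}$ to
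$v'=w'F_{J''}$, with $J'=Q\cup\{a\}$ and $J''=Q\cup\{b\}$.  The nodes
$a$ and $b$ depend only on this edge, being the unique elements of
$J'-J''$ and $J''-J'$.  Since $a$ is an end of the chain $J'$, the root
$wa$ is an end of $J$.  By \eqref{eq-edge},
$$
w'b=w\,w_{J'}w_L\,b=w\,\sigma_{J'}(a),
$$
which is the other end of $J$.  Choose one end of $J$ once and for all,
and orient the edge from $v$ to $v'$ if this end is $wa$, and from $v'$
to $v$ if it is $w'b$.  These orientations are $Z_J$-invariant.  The
two sides of a hexagon at $v$ involve the same node $a$, so both leave
$v$ or both enter it.  Numbering the countably many types by positive
integers, we have all the hypotheses of lemma~\ref{lem-hex}.
\end{proof}

\begin{lemma}
\label{lem-S3}
Let $R$ be a Coxeter group and $\pi\colon R\to S_3$ a homomorphism with
torsion-free kernel $G$.  Then $\lambda(G)\leq2$.
\end{lemma}

\begin{remark}
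The action below is in the spirit of Rowen--Teicher--Vishne
\cite{RTV}.  Point stabilizers for Coxeter groups acting by
transpositions on finite sets are studied by the Reidemeister--Schreier
method in \cite{CV}.
\end{remark}

\begin{proof}
Finite subgroups of $R$ embed in $S_3$.  So each Coxeter generator maps
to a transposition, and if $s\neq t$ are generators with $st$ of finite
order then this order is $3$ and $\pi(s)\neq\pi(t)$.  Let $F$ be the
free group with one generator $x_s$ for each $s$.  If $\pi(s)=(i\,j)$
with $i<j$, and $k$ is the third symbol, let $s$ act on the right on
$F\times\{1,2,3\}$ by
$$
(f,i)\,s=(fx_s,j),\qquad (f,j)\,s=(fx_s^{-1},i),\qquad (f,k)\,s=(f,k).
$$
If $\pi(s)\neq\pi(t)$ then every $\langle s,t\rangle$-orbit has three
points $qs$, $q$, $qt$, with $t$ fixing the first and $s$ fixing the
last.  So $(st)^3$ acts trivially, and we have an action of $R$.  It
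commutes with left multiplication by $F$.  With $p=(1,1)$, the formula
$pg=(\rho(g),1)$ therefore defines a homomorphism $\rho\colon G\to F$.
Its image is free, and its kernel lies in the stabilizer $R_p$.

Consider the Schreier graph of the orbit of $p$, with one edge joining
$q$ to $qs$ for each unordered pair $\{q,qs\}$ and generator $s$.  Its
edges other than loops form a tree, because a path in them without
backtracking multiplies the first coordinate by a nonempty reduced word.
By the Reidemeister--Schreier method, $R_p$ is generated by elements
$y_{q,s}$, one for each loop $qs=q$.  The relators $s^2$ give
$y_{q,s}^2=1$.  A relator $(st)^3$, read around an orbit $\{qs,q,qt\}$,
passes once around each of the two loops, and gives
$y_{qs,t}\,y_{qt,s}=1$.  There are no other relations.  So $R_p$ is a
free product of groups of order $2$, and its torsion-free subgroup
$\ker\rho$ is free.
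\end{proof}

\begin{lemma}
\label{lem-hex}
Let $G$ act on a simply connected $2$-complex $X$, permuting the cells
freely.  Suppose that each vertex is assigned a positive integer, its
type, and that each edge lying in a $2$-cell is oriented, both
$G$-invariantly.  Assume:
\begin{itemize}
\item[(a)] each $2$-cell is a hexagon, whose vertices have types
  $i,j,k,i,j,k$ in cyclic order for some $i<j<k$, and are alternately
  sources and sinks of its boundary;
\item[(b)] two hexagons with a common vertex and the same three types
  are equal.
\end{itemize}
Then $\lambda(G)\leq2$.
\end{lemma}

\begin{proof}
Let $F$ be free on $x_1,x_2,\dots$, and for $i<k$ put
$$
a_{ik}=x_{i+1}x_{i+2}\cdots x_{k-1},\qquad
b_{ik}=x_{i+1}^{-1}x_{i+2}^{-1}\cdots x_{k-1}^{-1},
$$
empty products being $1$.  For $i<j<k$ we have
$a_{ik}=a_{ij}x_ja_{jk}$ and $b_{ik}=b_{ij}x_j^{-1}b_{jk}$.  Suppose a
side of a hexagon is traversed from a vertex of type $i$ to one of type
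$k>i$.  Label it $a_{ik}$ if this agrees with its orientation, and
$b_{ik}$ otherwise.  The opposite traversal gets the inverse label, and
edges in no hexagon are labeled~$1$.  The label of a path is the
product of the labels of its edges.

Name the vertices of a hexagon $v_i,v_j,v_k,v_i',v_j',v_k'$ in cyclic
order, with subscripts giving the types and with $v_i$ a source.  The
two boundary paths from $v_i$ to $v_i'$ have labels
$a_{ij}b_{jk}b_{ik}^{-1}$ and $a_{ik}a_{jk}^{-1}b_{ij}^{-1}$.  Both
equal
$$
y_{ij}:=a_{ij}x_jb_{ij}^{-1}
=x_{i+1}\cdots x_{j-1}\,x_j\,x_{j-1}\cdots x_{i+1}.
$$
Since $X$ is simply connected, the label $f(v)$ of a path from a base
vertex $v_0$ to $v$ depends only on $v$.  Setting $\rho(g)=f(gv_0)$, we
have $f(gv)=\rho(g)f(v)$, and $\rho\colon G\to F$ is a homomorphism.
It is enough to prove that $H=\ker\rho$ is free.  This is the
fundamental group of $Y=X/H$, to which $f$ descends.

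Call the two sides $v_iv_k'$ and $v_i'v_k$ of a hexagon its {\it long\/}
sides.  Let $\Lambda$ be the graph with a vertex for each edge of $Y$,
and an edge for each hexagon of $Y$, joining its two long sides.  We
claim that $\Lambda$ is a forest.  Otherwise it has a cycle
$e_0,c_1,e_1,\dots,c_n,e_n=e_0$ with $n\geq1$ and the hexagons $c_t$
distinct.  The endpoints of all the $e_t$ have the same two types
$i<k$.  Let $j_t$ be the third type of $c_t$.  Lifting $c_t$ and
$c_{t+1}$ to $X$ so that they share an edge, we see from (b) that
$j_t\neq j_{t+1}$.  If $z_t$ is the endpoint of $e_t$ of type $i$, then
$f(z_t)=f(z_{t-1})\,y_{ij_t}^{\pm1}$.  Since $z_n=z_0$, we get
$$
y_{ij_1}^{\pm1}\,y_{ij_2}^{\pm1}\cdots y_{ij_n}^{\pm1}=1.
$$
But for each $l>i$, the elements $y_{i,i+1},\dots,y_{il}$ generate the
same group as $x_{i+1},\dots,x_l$, so they are a free basis of it.  The
left side is a nonempty reduced word in such a basis.  This
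contradiction proves the claim.

Choose a base point in each component of $\Lambda$.  Let $Y_0\sset Y$
be the graph formed by all the vertices of $Y$ and the edges chosen as
base points.  For any other edge $e$ of $Y$, let $c(e)$ be the hexagon
that is the first step in $\Lambda$ from $e$ toward the base point.
Then $c$ is a bijection from the edges outside $Y_0$ to the hexagons.
Define the {\it height\/} of an edge to be the pair consisting of the
absolute difference of the types of its endpoints, and its distance in
$\Lambda$ from the base point.  Order heights lexicographically; this
is a well-ordering.  The five sides of $c(e)$ other than $e$ are lower
than $e$: the first entry is smaller for the four short sides, while
for the other long side the first entry is the same and the second is
smaller.  So we can build $Y$ from $Y_0$ by adjoining the pairs
$(e,c(e))$ in order of height, each as an elementary expansion.  These
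do not change the fundamental group, and $\pi_1$ commutes with
increasing unions.  Hence $H\cong\pi_1(Y_0)$ is free.
\end{proof}

This completes the proof of theorem~\ref{thm-min}.  Borcherds allows
other choices of reflection part, and we take them in the form given in
\cite{Al}.  Let $\Gamma_\Pi$ be a group of automorphisms of $\Pi$.  Let
$W_\Omega\supseteq\Wmin$ be a subgroup of the stabilizer of $J$ in
$W_\Pi\rtimes\Gamma_\Pi$, generated by elements acting on $J^\perp$ as
reflections.  Let $C_\Omega^\circ$ be one of its open chambers, and
$\Gamma_\Omega^\vee$ the stabilizer of $C_\Omega^\circ$ in $Z_J$.

\begin{theorem}
\label{thm-Omega}
For every such choice, $\Gamma_\Omega^\vee$ is poly-free of length at
most $d(J)$.
\end{theorem}

\begin{proof}
The set $C_\Omega^\circ$ lies in a single chamber of $\Wmin$, which
$\Gamma_\Omega^\vee$ must preserve.  So $\Gamma_\Omega^\vee$ meets
$\Wmin$ trivially, and embeds in $Z_J/\Wmin\cong\Gmin^\vee$.
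\end{proof}

For $\Wmax$ the series is shorter, and we need not fix all of $J$.  Say
that an element of $N_J$ is {\it admissible\/} if it preserves each
component of type $D_5$ or $A_\modd$, and fixes pointwise each
component of type $A_\meven$.  The admissible elements of $\Gmax$ form
a subgroup $\Gmax'$ containing $\Gmax^\vee$.

\begin{theorem}
\label{thm-max}
$\Gmax'$, and hence $\Gmax^\vee$, is poly-free of length at most
$e(J)$.
\end{theorem}

\begin{proof}
We show that $\lambda(G)\leq e(J)$ for every group $G$ of admissible
elements with $G\cap\Wmax=1$, again by induction on the number of
components of $J$ and for all $\Pi$ at once.  If $e(J)=0$ then
$N_J=\Wmax$ by lemma~\ref{lem-tree}, so $G=1$.  Otherwise let $J_1$ be
a component of type $A_m$ or $D_5$, and $J_2=J-J_1$.

If $J_1=D_5$ or $A_\modd$, take $U=\Wmax(J_1)$.  Then $G/(G\cap U)$
embeds in $N_{J_1}/U\cong\Gmax(J_1)$, which is free by
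lemma~\ref{lem-tree}.  If $J_1=A_\meven$, take $U=\Wmin(J_1)$.  Then
$G/(G\cap U)$ embeds in $Z_{J_1}/U\cong\Gmin^\vee(J_1)$, which has
length at most $2$ by lemma~\ref{lem-connected}.  In both cases the
length of $G/(G\cap U)$ is at most $e(J_1)$.  Let $\Sigma$ be the
diagram of $U$.  By parts (a) and (b) of lemma~\ref{lem-split},
$G\cap U$ consists of admissible elements for $J_2\sset\Sigma$, and
meets $\Wmax(J_2,\Sigma)$ trivially.  So $\lambda(G\cap U)\leq e(J_2)$
by induction.
\end{proof}

\begin{remarks}
{\bf (i)} Each nontrivial subgroup of $\Gamma_\Omega^\vee$ or $\Gmax'$
maps onto a nontrivial free group, hence onto $\Z$.  So these groups
are locally indicable.  They are also left-orderable, since free groups
are and the property passes to extensions.
{\bf (ii)} If $J$ has no $A_\meven$ component, and no two isomorphic
components of type $A_m$ or $D_5$, then $\Gmax'=\Gmax$.  So the whole
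non-reflection part is poly-free.  For $J=D_5$ or $A_\modd$ it is free,
and the passage to a subgroup of index $2$ in \cite{Al} is unnecessary.
{\bf (iii)} For a particular $\Pi$ one can often do better, because the
proof of theorem~\ref{thm-min} gives
$\lambda(\Gmin^\vee(J))\leq\lambda(\Gmin^\vee(J_1))+d(J_2)$.  When
$J_1=A_1$, the group $\Gmin^\vee(J_1)$ is the fundamental group of a
component of the subgraph of $\Pi$ formed by the odd bonds \cite{Br}.
So if $\Pi$ is a tree and $J$ has an $A_1$ component, then the length
and the cohomological dimension of $\Gmin^\vee$ are at most $d(J)-1$.
For example, $\Gmin^\vee$ is free for any $J=A_1A_1$ in a tree.
\end{remarks}

In terms of $J$ alone there is nothing further to gain.  Allcock
remarked that his estimate for the dimension of $\Xmin$ is attained,
and affine versions of his examples show the same for the group.

\begin{theorem}
\label{thm-sharp}
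For every spherical diagram $J$ there is a finite $\Pi\supseteq J$ for
which $\Gmin^\vee$ contains $\Z^{d(J)}$, and one for which $\Gmax^\vee$
contains $\Z^{e(J)}$.  In these examples the length and the
cohomological dimension both equal $d(J)$, respectively $e(J)$.
\end{theorem}

\begin{proof}
The last sentence follows from the first and theorems~\ref{thm-min}
and~\ref{thm-max}.  Disjoint unions of diagrams give direct products of
all the groups involved, so we may suppose $J$ connected.  When the
relevant number is $0$, take $\Pi=J$.

For $\Gmin^\vee$ we use the inclusions $J\sset I$ given by
$$
A_1\sset A_2,\quad A_{m>1}\sset D_{m+2},\quad D_4\sset E_6,\quad
D_{m>4}\sset D_{m+1},\quad E_6\sset E_7,
$$
where $A_m$ omits both nodes of the fork.  In each case $|I|-|J|=d(J)$
and no root of $W_I$ is orthogonal to $J$ \cite[remark after
lemma~2]{Al}.  Let $\Pi$ be the affine diagram $\tilde I$.  Every root
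of $W_\Pi$ is congruent to a root of $W_I$ modulo the radical of
$V_\Pi$, so $\Wmin=1$ and $\Gmin^\vee=Z_J$.  The translations by
vectors of the root lattice orthogonal to $J$ form a subgroup
$\Z^{|I|-|J|}$ of $Z_J$.

This leaves $J=I_2(5)$.  Adjoin two nodes, each forming an $H_3$ with
$J$, and join them by a bond labeled $\infty$.  No root of $H_3$ is
orthogonal to $J$, and $\sigma_{H_3}=1$.  By \eqref{eq-edge}, $\Xmin$
is a graph whose vertices all have type $J$ and valence $2$.  Being
contractible, it is a line.  Vertices of the same type are
$\Gmin$-equivalent, so $\Gmin$ is infinite.  Its finite-index subgroup
$\Gmin^\vee$ is torsion-free, so contains $\Z$.

For $\Gmax^\vee$ take $\Pi=\tilde A_{m+1}$, $\tilde D_{m+2}$ or $\tilde
E_6$, according as $J=A_\modd$, $A_\meven$ or $D_5$.  Suppose
$J'\sset\Pi$ is isomorphic to $J$ and $L$ is obtained by adding one
node to it.  Then $L$ is $A_{m+1}$ in the first case, $A_{m+1}$ or
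$D_{m+1}$ in the second, and $E_6$ in the third, and always
$\sigma_L(J')\neq J'$.  So the two faces in \eqref{eq-edge} have
different types, and no element of $N_J$ exchanges them.  Thus
$\Wmax=1$ and $\Gmax^\vee=Z_J$.  As before this contains a group of
translations of rank $|\Pi|-1-|J|=e(J)$.
\end{proof}

We close with an example showing that free groups of infinite rank
cannot be avoided in theorem~\ref{thm-min}, even for finite $\Pi$.  Let
$J=D_4$, and form a simply laced tree $\Pi$ by attaching two new nodes
to one leaf of $J$ and two more to another leaf.  The spherical
diagrams properly containing $J$ are four $D_5$'s and four $E_6$'s, and
none of them has a root orthogonal to $J$.  By \eqref{eq-edge}, all
vertices of $\Xmin$ have type $J$, so $\Gmin$ permutes them simply
transitively.  The link of each vertex is a $4$-cycle.  The stabilizer
of a $2$-cell is simply transitive on its vertices, embeds in $\Aut
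J=S_3$, and contains two $J$-reflections inducing different
transpositions.  So the $2$-cells are hexagons, and $\Xmin$ is the
tiling of the hyperbolic plane by right-angled hexagons.  Its quotient
by $\Gmin^\vee$ is a closed surface with $6$ vertices, $12$ edges and
$4$ faces, so has Euler characteristic $-2$.  The fundamental group of
such a surface is not free, and has no nontrivial finitely generated
normal subgroup of infinite index.  Hence $\lambda(\Gmin^\vee)=2$, and
in every series of length $2$ the normal free subgroup has infinite
rank.

\begin{thebibliography}{99}

\bibitem{Al} D. Allcock, Normalizers of parabolic subgroups of Coxeter
groups, {\it Algebr. Geom. Topol.} {\bf 12} (2012) 1137--1143;
arXiv:1105.0253.  Statement numbers refer to the version of May 2011.

\bibitem{Bo} R. E. Borcherds, Coxeter groups, Lorentzian lattices, and
K3 surfaces, {\it Internat. Math. Res. Notices} (1998), no.~19,
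1011--1031.

\bibitem{Br} B. Brink, On centralizers of reflections in Coxeter
groups, {\it Bull. London Math. Soc.} {\bf 28} (1996) 465--470.

\bibitem{BH} B. Brink and R. B. Howlett, Normalizers of parabolic
subgroups in Coxeter groups, {\it Invent. Math.} {\bf 136} (1999)
323--351.

\bibitem{CV} N. Cohen and U. Vishne, Stabilizers in Coxeter groups with
a transpositional action, arXiv:2609.01309.

\bibitem{FN} E. Fadell and L. Neuwirth, Configuration spaces, {\it
Math. Scand.} {\bf 10} (1962) 111--118.

\bibitem{HW} F. Haglund and D. T. Wise, Coxeter groups are virtually
special, {\it Adv. Math.} {\bf 224} (2010) 1890--1903.

\bibitem{HS} S. Hermiller and Z. \v{S}uni\'c, Poly-free constructions
for right-angled Artin groups, {\it J. Group Theory} {\bf 10} (2007)
117--138.

\bibitem{Hu} J. E. Humphreys, {\it Reflection Groups and Coxeter
Groups}, Cambridge University Press, 1990.

\bibitem{Nu} K. Nuida, On centralizers of parabolic subgroups in
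Coxeter groups, {\it J. Group Theory} {\bf 14} (2011) 891--930.

\bibitem{RTV} L. H. Rowen, M. Teicher and U. Vishne, Coxeter covers of
the symmetric groups, {\it J. Group Theory} {\bf 8} (2005) 139--169.

\end{thebibliography}

\end{document}
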